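\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tp}{\operatorname{top}}
\newcommand{\org}{\operatorname{org}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\Nesetril}{Ne\v{s}et\v{r}il}

\title{Postordered Path Compressions Have Linear Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $m$ path compressions, performed in postorder on an arbitrary
$n$-vertex tree, have total length $O(n+m)$. This settles a 1986 conjecture of
Hart and Sharir, which was previously known under the \emph{rising roots}
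condition. The bound holds more generally for compressions of arbitrary subpaths
of the leftmost path, intermixed with deletions of the leftmost leaf.
\end{abstract}

\section{Introduction}

A path compression takes an upward path in a rooted tree and makes its last
vertex the parent of all its other vertices. The total length of a sequence of
compressions depends on the shape of the initial tree and on the order in which
the paths are chosen. The analysis of union-find restricts the shape and leaves
the order free. In this paper the shape is free, and the paths are required to
begin at vertices that appear in postorder.

Hart and Sharir~\cite{HS86} introduced postordered compressions in order to
bound the length of Davenport-Schinzel sequences. Their compressions are
\emph{generalized}, in that they may skip some vertices of the path. They proved
that $n$ such compressions on an $O(n)$-vertex tree have maximum total length
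$\Theta(n\alpha(n))$, where $\alpha$ is the inverse-Ackermann function.
They conjectured that the maximum is linear when skipping is disallowed;
see also~\cite[\S 2]{Pettie08}. We prove this conjecture.
The precise statement is in Section~\ref{sect:new-results}, following the
definitions and a review of earlier work.

\subsection{Tree Notation and Terminology}\label{sect:notation}

Let $T$ be a rooted, ordered tree on $n$ vertices. Vertices are always compared
according to the postorder of the \emph{initial} tree. We write $p(u)$ for the
current parent of a non-root vertex $u$. A (standard) \emph{compression} is a path
$c=(x_1,\ldots,x_k)$, $k\ge 2$, with $x_{i+1}=p(x_i)$ in the current tree.
Executing it sets $p(x_i)\leftarrow x_k$ for all $i<k$. Its \emph{origin} is
$\org(c)=x_1$, its \emph{top} is $\tp(c)=x_k$, its \emph{edges} are the pairs
$(x_i,x_{i+1})$, and its \emph{length} is $k-1$. Note that $p(u)>u$ at all times
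and that $p(u)$ never decreases. In a \emph{generalized} compression $x_{i+1}$
need only be a proper ancestor of $x_i$. We write $c\prec c'$ if $c$ is executed
before $c'$, and $c\preceq c'$ if they may also be equal.

A sequence of compressions is \emph{postordered} if their origins are
non-decreasing. We will work with a larger class of sequences.

\begin{definition}\label{def:spinal}
{\bf (Spinal Sequences)} A sequence of compressions is \emph{spinal} if each
compression $c$ is assigned a vertex $\fr(c)$, its \emph{front}, such that
\begin{enumerate}
\item[(i)] $c\prec c'$ implies $\fr(c)\le\fr(c')$, and
\item[(ii)] just before $c$ is executed, $c$ is a subpath of the path from
$\fr(c)$ to the root. The latter path is the \emph{spine} of $c$.
\end{enumerate}
\end{definition}

A postordered sequence is spinal, with $\fr(c)=\org(c)$. For another example,
suppose that at each step we either delete the leftmost leaf or compress a
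subpath $(x_1,\ldots,x_k)$ of the leftmost path, making $x_1,\ldots,x_{k-1}$ the
first children of $x_k$, in that order. Both operations preserve the postorder of
the remaining vertices. The compressions therefore form a spinal sequence, whose
front is the current leftmost leaf.

\subsection{Balance, Postorder, Rising Roots}\label{sect:history}

For this review take the number of compressions to be $\Theta(n)$. With no
restriction on the tree or the order, the worst-case total length is
$\Theta(n\log n)$; see Tarjan and van Leeuwen~\cite{TvL84}. On the balanced trees
that arise in union-find, Tarjan~\cite{Tarjan75} showed it to be
$\Theta(n\alpha(n))$. Hart and Sharir's theorem~\cite{HS86} gives an upper bound
of $O(n\alpha(n))$ for postordered standard compressions on any tree. To our
knowledge this was the best bound available without further hypotheses.

Linear bounds were known under the \emph{rising roots} condition, which says,
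roughly, that a compression beginning beneath the top of an earlier one must
climb at least as high. Loebl and \Nesetril~\cite{LN97} and Lucas~\cite{Lucas90}
proved the conjecture in this case. Buchsbaum, Sundar, and Tarjan~\cite{BST95}
extended their theorem, still with rising roots, to trees that are consumed from
both the left and the right, and used it to implement catenable heap-ordered
deques.

The tops also move both up and down when a splay tree is used as a deque,
although there the paths are halved rather than fully compressed. For that
problem Sundar~\cite{Sundar92} proved a bound of $O(n\alpha(n))$ and
Pettie~\cite{Pettie08} one of $O(n\alpha^*(n))$, where $\alpha^*$ is the iterated
inverse-Ackermann function. The term \emph{spinal} is taken from~\cite{Pettie08}.

\subsection{New Results}\label{sect:new-results}

\begin{theorem}\label{thm:main}
Every spinal sequence of $m$ compressions on an $n$-vertex tree has total length
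$O(n+m)$. In particular, this holds for every postordered sequence.
\end{theorem}

The bound is tight, since one compression can have length $n-1$ and each has
length at least 1.

Theorem~\ref{thm:main} can also be read as a statement about rotations. A
\emph{right turn}~\cite{Sundar92} in a binary search tree uses $j-1$ rotations to
convert a path of $j$ nodes joined by left edges into a path joined by right edges.

\begin{corollary}\label{cor:turns}
In an $n$-node binary search tree, any $m$ right turns on the leftmost path,
intermixed with deletions of the minimum, perform $O(n+m)$ rotations in total.
\end{corollary}

\begin{proof}
Add a new root whose left child is the old root, and interpret left children as
first children and right children as next siblings. Replacing the minimum by its
right subtree deletes the leftmost leaf. A turn on $x_1,\ldots,x_j$, listed from
the bottom up, is the compression $(x_1,\ldots,x_j,p(x_j))$.
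\end{proof}

\paragraph{Outline of the Proof.}
A compression hides the vertices it passes over until the front catches up with
it. This is equally true of generalized compressions, so it cannot by itself
give a linear bound. The additional fact we use is that, in the right
circumstances, standard compressions can get past a vertex without hiding it
only if one of them \emph{stops} exactly there. There are just $m$ stops.

We place the vertices on a line, spaced according to how many compressions stop
at each, and assign every edge to the smallest dyadic interval containing it. The
edges assigned to one interval are recorded as a subset of that interval. A
subset that is thin at every scale has size at most proportional to the square
root of the interval's length, and these square roots have a linear sum. On the
other hand, if several of the subsets are thick in the same place, the
compressions must sweep back and forth, and each sweep forces a stop.

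The pigeonhole count of thick blocks is modeled on the count of wide blocks by
Marcus and Tardos~\cite{MT04}. In Section~\ref{sect:ascending} we also count the
branching nodes of a hierarchy projected onto a single symbol, as Pettie does
with derivation trees in~\cite{Pettie15}. The proof is self-contained.

\subsection{Organization}

Section~\ref{sect:basic} proves the two properties of compressions that are used
in the rest of the paper. In Section~\ref{sect:decomposition} we divide the edges
into four types, dispose of two of them, and give a counting lemma. The remaining
types are bounded in Sections~\ref{sect:descending} and~\ref{sect:ascending}.
Section~\ref{sect:conclusions} lists some open problems.

\section{Hiding and Stopping}\label{sect:basic}

Fix a spinal sequence of $m$ compressions. We first check that parent pointers
at or beyond the front never cross.

\begin{lemma}\label{lem:nesting}
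{\bf (Nesting)} Just before a compression $c$ is executed, all vertices $u,x$
with $\fr(c)\le u<x<p(u)$ satisfy $p(x)\le p(u)$.
\end{lemma}

\begin{proof}
In the initial tree every vertex between $u$ and $p(u)$ is a proper descendant of
$p(u)$, so the claim holds. Advancing the front only weakens the claim. It remains
to show that executing $c$ preserves it for all $u\ge \fr(c)$.

Let $s_1<s_2<\cdots$ be the spine of $c$ and let $c=(s_a,\ldots,s_b)$. Only spine
vertices change their parents. If $u$ is off the spine then $s_j<u<s_{j+1}$ for
some $j$, and $p(u)\le s_{j+1}$ by the inductive hypothesis. In this case no
vertex in $[u,p(u))$ changes its parent. The same is true if $u=s_j$ and
$j\notin[a,b)$. Finally, if $u=s_j$ and $j\in[a,b)$, the new parent of $u$ is
$s_b$. A vertex in $(u,s_b)$ is either on the spine, and gets parent $s_b$, or
lies between consecutive spine vertices, and keeps a parent that is at most $s_b$.
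\end{proof}

\begin{lemma}\label{lem:hiding}
{\bf (Hiding)} Suppose $c\prec c'$, $y\in c$, and $\fr(c')\le y$. Then $c'$
contains no vertex $z$ with $y<z<\tp(c)$.
\end{lemma}

\begin{proof}
We may assume $y<\tp(c)$, so $p(y)\ge\tp(c)$ at all times after $c$. Consider the
tree just before $c'$, and let $u$ be the last vertex on the spine of $c'$ with
$u\le y$. Either $u=y$ or $u<y<p(u)$. In both cases $p(u)\ge p(y)\ge \tp(c)$,
in the latter by Lemma~\ref{lem:nesting}. Thus the spine of $c'$ avoids
$(y,\tp(c))$.
\end{proof}

\begin{lemma}\label{lem:stopping}
{\bf (Stopping)} Suppose $c\preceq c'\prec c''$, $y\in c$, and $z\in c''$, where
\[
\fr(c'')\le y<z \qquad\text{and}\qquad \org(c')<z\le\tp(c').
\]
Then there is a compression $d$ with $c\preceq d\preceq c'$ and $\tp(d)=z$.
\end{lemma}

\begin{proof}
Let $d$ be the first compression with $c\preceq d$ and $\org(d)<z\le\tp(d)$.
By assumption $d\preceq c'$. Since $y$ is on the spine of $c$,
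Lemma~\ref{lem:nesting} implies that just before $c$, every vertex
$u\in[\fr(c),y)$ has $p(u)\le y<z$. Each compression from $c$ up to, but not
including, $d$ either has its top below $z$ or contains no vertex below $z$.
Hence all these vertices $u$ still have $p(u)<z$ just before $d$.

As $\fr(c)\le\fr(d)\le\fr(c'')\le y$, the spine of $d$ must contain a vertex in
$[y,z)$. Let $y'\ge y$ be the last vertex of this spine that is less than $z$.
Because $d$ is a contiguous part of its spine and $\org(d)<z\le\tp(d)$, we have
$y'\in d$. If $\tp(d)>z$ then Lemma~\ref{lem:hiding}, applied to $d\prec c''$ and
$y'$, would show that $z\notin c''$. Therefore $\tp(d)=z$.
\end{proof}

\begin{remark}
The inference $y'\in d$ is the one step of our proof that depends essentially on
the compressions being standard. A generalized compression could skip every
spine vertex in $[y,z)$.
\end{remark}

\section{A Dyadic Decomposition}\label{sect:decomposition}

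\subsection{Weights and Pivots}

Let the \emph{weight} $\omega(v)$ of a vertex be one plus the number of
compressions with top $v$. The total weight is $N=n+m$. From now on we identify
each vertex $v$ with the integer $\sum_{u\le v}\omega(u)\in[1,N]$. This preserves
the order of the vertices and ensures that
\begin{equation}\label{eqn:spacing}
v-u\ge\omega(v)\qquad\text{for all vertices $u<v$.}
\end{equation}

All intervals below are intervals of integers. For an integer $w\ge1$ let
$\rho(w)$ be the largest power of two dividing $w$, and define
\[
w^-=w-\rho(w),\qquad w^+=w+\rho(w),\qquad L_w=[w^-,w),\qquad R_w=[w,w^+).
\]
Thus $L_w$ and $R_w$ are the two halves of the dyadic interval with midpoint $w$.
Any $x\neq w$ in $(w^-,w^+)$ has $\rho(x)<\rho(w)$. Since dyadic intervals are
nested or disjoint,
\begin{equation}\label{eqn:dyadic}
w^-<x<w \;\text{ implies }\; x^+\le w,
\qquad\text{and}\qquad
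w<x<w^+ \;\text{ implies }\; w\le x^-.
\end{equation}

The \emph{pivot} of a pair of vertices $u<v$ is the unique $w$ with $u\in L_w$
and $v\in R_w$, that is, the midpoint of the smallest dyadic interval containing
both. A pivot need not be a vertex. It satisfies $u<w\le v\le N$, so distinct
edges of one compression have distinct pivots. We will use the estimate
\begin{equation}\label{eqn:roots}
\sum_{w=1}^N\sqrt{\rho(w)}\;\le\;\sum_{l\ge0}\frac{N}{2^l}\cdot 2^{l/2}\;<\;4N.
\end{equation}

\subsection{Four Types of Edges}

The total length of the sequence is the number of edges, where a pair of vertices
is counted once for each compression in which it is an edge. An edge of $c$ with
pivot $w$ is classified as follows.
\[
\begin{array}{c|cc}
 & \tp(c)<w^+ & \tp(c)\ge w^+\\[2pt]\hline
\rule{0pt}{13pt}\fr(c)\ge w^- & \text{\emph{central}} & \text{\emph{ascending}}\\[2pt]
\fr(c)<w^- & \text{\emph{descending}} & \text{\emph{covered}}
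\end{array}
\]

\begin{lemma}\label{lem:easy}
There are at most $m$ central edges and at most $N$ covered edges.
\end{lemma}

\begin{proof}
If $c$ has a central edge with pivot $w$ then $\fr(c)\in L_w$ and
$\tp(c)\in R_w$. This determines $w$, so $c$ has at most one central edge.

Suppose $c\prec c'$ have covered edges $(u,v)$ and $(u',v')$ with the same pivot
$w$. Then
\[
\fr(c')<w^-\le u<v'<w^+\le\tp(c),
\]
contradicting Lemma~\ref{lem:hiding}. Hence each pivot has at most one covered edge.
\end{proof}

\subsection{A Counting Lemma}

A \emph{block} of order $k\ge0$ is an interval $[a\cdot 25^k,(a+1)\cdot 25^k)$,
where $a$ is an integer. When $k\ge1$ its \emph{children} are the 25 blocks of
order $k-1$ that it contains. A \emph{sextet} of a block is a choice of six of its
children, listed from left to right as $K_1,\ldots,K_6$. A set \emph{meets the
sextet} if it intersects all six. Put $\beta=\frac54\binom{25}{6}$.

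\begin{lemma}\label{lem:counting}
Let $\{(S_w,I_w)\}_w$ be a finite family in which $I_w\subseteq[0,M)$ is an
interval and $S_w\subseteq I_w$. Suppose that for every block $K$ and every sextet
of $K$, there are at most $q$ indices $w$ such that $K\subseteq I_w$ and $S_w$
meets the sextet. Then
\[
\sum_w|S_w|\;\le\;60\sum_w\sqrt{|I_w|}\;+\;\beta qM.
\]
\end{lemma}

\begin{proof}
Call a block \emph{thick} for $S_w$ if $S_w$ intersects at least six of its
children. We claim that every block $K$ of order $k$ satisfies
\begin{equation}\label{eqn:block}
|S_w\cap K|\;\le\;5^k+\sum_{\text{thick }K'\subseteq K}5\sqrt{|K'|}.
\end{equation}
This is clear for $k=0$. For $k\ge1$, sum the inductive bounds over the children
of $K$ that intersect $S_w$. If $K$ is not thick their leading terms add up to at
most $5\cdot5^{k-1}=5^k$. If $K$ is thick they add up to at most
$25\cdot5^{k-1}=5\sqrt{|K|}$, which is the term for $K'=K$.

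Partition $I_w$ into maximal blocks. The parent of a maximal block contains one of
the two integers adjacent to $I_w$, so there are at most $2\cdot24$ maximal blocks
of each order. Their orders satisfy $5^k\le\sqrt{|I_w|}$. Summing
(\ref{eqn:block}) over them gives
\[
|S_w|\;\le\;48\cdot\tfrac54\sqrt{|I_w|}+\sum_{\text{thick }K\subseteq I_w}5\sqrt{|K|}.
\]
By hypothesis each block appears in the last sum for at most $\binom{25}{6}q$
indices $w$. At most $M/25^k$ blocks of order $k$ lie in $[0,M)$, so these sums
contribute a total of at most
\[
\binom{25}{6}q\sum_{k\ge1}\frac{M}{25^k}\cdot5^{k+1}=\beta qM.\qedhere
\]
\end{proof}

\section{Upper Bounds on Descending Edges}\label{sect:descending}

We set aside the last edge of each compression, $m$ edges in all. Say that $c$
\emph{descends at $w$} if it has a descending edge $(u,v)$ with pivot $w$ that is
not its last edge. This means that
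\begin{equation}\label{eqn:descends}
\fr(c)<w^-\le u<w\le v<\tp(c)<w^+.
\end{equation}
The next lemma allows us to count these compressions by counting their tops.

\begin{lemma}\label{lem:tops}
If $c\prec c'$ both descend at $w$ then $\tp(c)<\tp(c')$.
\end{lemma}

\begin{proof}
Let $(u,v)$ and $(u',v')$ be their edges with pivot $w$. Since $\fr(c')<u<v'$,
Lemma~\ref{lem:hiding} gives $\tp(c)\le v'<\tp(c')$.
\end{proof}

If several pivots have their tops spread over a common range, each of them
requires its own sweep across that range. All of these sweeps stop at a common
vertex.

\begin{lemma}\label{lem:sweeps}
Let $A_1,A_2,A_3,A_4$ be sets of vertices, each lying entirely before the next,
and suppose the vertices in $A_3$ have weight at most $q$. There are at most $q$
pivots $w$ such that $A_1\cup\cdots\cup A_4\subseteq R_w$ and each $A_j$ contains
the top of a compression that descends at $w$.
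\end{lemma}

\begin{proof}
Let $W$ be the set of such pivots, which we may assume is nonempty. For $w\in W$
fix compressions $c_j(w)$ that descend at $w$ and have $\tp(c_j(w))\in A_j$. By
Lemma~\ref{lem:tops}, $c_1(w)\prec c_2(w)\prec c_3(w)\prec c_4(w)$. We claim that
\begin{equation}\label{eqn:order}
c_4(w)\prec c_2(x)\qquad\text{for all $w<x$ in $W$.}
\end{equation}
The intervals $R_w$ and $R_x$ intersect, so $w<x<w^+$ and, by (\ref{eqn:dyadic}),
$w\le x^-$. By (\ref{eqn:descends}) we can choose a vertex $u\in L_w$ of $c_1(w)$
and a vertex $u'\in L_x$ of $c_2(x)$. Since $A_1\subseteq R_x$,
\[
w^-\le u<w\le u'<x\le\tp(c_1(w))<\tp(c_2(x))<\tp(c_4(w)).
\]
In particular $c_2(x)$ is distinct from $c_1(w)$ and $c_4(w)$. There are two ways
in which (\ref{eqn:order}) could fail.

\paragraph{Case 1: $c_2(x)\prec c_1(w)$.}
We have $\fr(c_1(w))<w^-<u'$. By Lemma~\ref{lem:hiding}, $c_1(w)$ has no vertex
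strictly between $u'$ and $\tp(c_2(x))$. Its top is such a vertex, a contradiction.

\paragraph{Case 2: $c_1(w)\prec c_2(x)\prec c_4(w)$.}
We have $\fr(c_2(x))\le\fr(c_4(w))<w^-\le u$. By Lemma~\ref{lem:hiding}, $c_2(x)$
has no vertex strictly between $u$ and $\tp(c_1(w))$. However, $u'$ is such a
vertex, again a contradiction.

\medskip
This proves (\ref{eqn:order}), so the time periods $[c_2(w),c_4(w)]$, $w\in W$, are
pairwise disjoint. Let $x=\max W$ and $z=\tp(c_3(x))\in A_3$. For each other
$w\in W$ we apply Lemma~\ref{lem:stopping} with
\[
c=c_2(w),\qquad c'=c_4(w),\qquad c''=c_3(x),\qquad y=\tp(c_2(w))\in A_2.
\]
Its hypotheses hold because $c'\prec c''$ by (\ref{eqn:order}),
$\fr(c'')<x\le y<z$, and $\org(c')<w\le z<\tp(c')$. Consequently the period of $w$
contains a compression with top $z$. So does the period of $x$, namely $c_3(x)$.
It follows that $|W|<\omega(z)\le q$.
\end{proof}

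\begin{lemma}\label{lem:descending}
There are at most $m+(960+2\beta)N$ descending edges.
\end{lemma}

\begin{proof}
For $i\ge0$ let $V_i=\{v : 2^i\le\omega(v)<2^{i+1}\}$ and $n_i=|V_i|$, so
$\sum_i2^in_i\le N$. Give the members of $V_i$ the ranks $0,\ldots,n_i-1$, in
increasing order. Let $I_{w,i}$ be the interval of ranks of $V_i\cap R_w$, and let
$S_{w,i}\subseteq I_{w,i}$ consist of the ranks of those members that are tops of
compressions descending at $w$. By Lemma~\ref{lem:tops} the number of descending
edges not set aside is $\sum_{w,i}|S_{w,i}|$.

We only consider pairs $(w,i)$ with $S_{w,i}\neq\emptyset$. For such a pair,
(\ref{eqn:spacing}) and (\ref{eqn:descends}) give
$2^i\le\omega(\tp(c))\le\tp(c)-v<\rho(w)$ for some $c$ and $v$, so $2^i$ divides
$\rho(w)$. By (\ref{eqn:spacing}) the members of $V_i$ are at least $2^i$ apart.
Hence $|I_{w,i}|\le\rho(w)/2^i$.

Fix $i$, a block $K\subseteq[0,n_i)$, and a sextet $K_1,\ldots,K_6$ of $K$. Let
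$A_j\subseteq V_i$ be the vertices with ranks in $K_j$. By Lemma~\ref{lem:sweeps}
there are at most $2^{i+1}$ pivots $w$ such that $K\subseteq I_{w,i}$ and
$S_{w,i}$ meets the sextet. We can therefore apply Lemma~\ref{lem:counting} with
$M=n_i$ and $q=2^{i+1}$. Summing over $i$ and using (\ref{eqn:roots}),
\[
\sum_{w,i}|S_{w,i}|
\;\le\;60\sum_{i\ge0}2^{-i/2}\sum_{w=1}^N\sqrt{\rho(w)}+\beta\sum_{i\ge0}2^{i+1}n_i
\;\le\;960N+2\beta N.\qedhere
\]
\end{proof}

\section{Upper Bounds on Ascending Edges}\label{sect:ascending}

An ascending edge $(u,v)$ of $c$ with pivot $w$ satisfies
\begin{equation}\label{eqn:ascends}
w^-\le\fr(c)\le u<w\le v<w^+\le\tp(c).
\end{equation}
These edges will be counted by the fronts of their compressions.

\begin{lemma}\label{lem:fronts}
If $c\prec c'$ have ascending edges with the same pivot then
$\fr(c)\le\org(c)<\fr(c')$.
\end{lemma}

\begin{proof}
Let the edges be $(u,v)$ and $(u',v')$. By (\ref{eqn:ascends}), $u<v'<\tp(c)$.
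Lemma~\ref{lem:hiding} then forces $\fr(c')>u\ge\org(c)$.
\end{proof}

\subsection{Exits and Forks}

The \emph{exit} of an ascending edge of $c$ with pivot $w$ is the first vertex of
$c$ that is at least $w^+$.

\begin{lemma}\label{lem:exits}
Distinct ascending edges of one compression have distinct exits.
\end{lemma}

\begin{proof}
Let $w<x$ be the pivots of two ascending edges of $c$. Then $x^-\le\fr(c)<w<x$, so
$w^+\le x$ by (\ref{eqn:dyadic}). Since $c$ has a vertex in $R_x$, the exit for
$w$ is less than $x^+$, whereas the exit for $x$ is at least $x^+$.
\end{proof}

In this section blocks are intervals of the line on which the vertices lie,
rather than intervals of ranks.

\begin{definition}\label{def:forks}
{\bf (Forks and Free Edges)} A \emph{fork} is a pair $(z,K)$, consisting of a
vertex and a block, such that two compressions with top $z$ have their fronts in
different children of $K$. An ascending edge of $c$ with pivot $w$ and exit $z$ is
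\begin{enumerate}
\item[(i)] \emph{terminal} if $z=\tp(c)$,
\item[(ii)] \emph{charged} if $z<\tp(c)$ and there is a fork $(z,K)$ with
$\fr(c)\in K\subseteq L_w$, and
\item[(iii)] \emph{free} otherwise.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:charged}
There are at most $m$ terminal edges and at most $m$ charged edges.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exits} each compression has at most one terminal edge.

For a vertex $z$, consider the tree of those blocks that contain the front of some
compression with top $z$. Its branching nodes correspond to the forks $(z,K)$, and
it has at most $\omega(z)-1$ leaves. Thus there are at most $m$ forks in all.

It remains to show that no fork $(z,K)$ witnesses (ii) for two edges. By
Lemma~\ref{lem:exits} the edges would belong to different compressions
$c\prec c'$. Let $(u,v)$ be the edge of $c$ and $w$ its pivot. Since
$\fr(c')\in K\subseteq L_w$, we have $\fr(c')<v<z<\tp(c)$. As $z\in c'$, this
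contradicts Lemma~\ref{lem:hiding}.
\end{proof}

\subsection{Counting Free Edges}

Let $S_w\subseteq L_w$ be the set of fronts of the compressions that have a free
edge with pivot $w$. By Lemma~\ref{lem:fronts} the number of free edges is
$\sum_w|S_w|$.

\begin{lemma}\label{lem:free}
For every block $K$ and sextet $K_1,\ldots,K_6$ of $K$, there is at most one pivot
$w$ such that $K\subseteq L_w$ and $S_w$ meets the sextet.
\end{lemma}

\begin{proof}
Suppose $w<x$ are two such pivots. Since $K\subseteq L_w\cap L_x$ we have
$x^-<w<x$, and hence $w^+\le x$. Choose compressions $c_1,\ldots,c_6$ with
$\fr(c_j)\in K_j$, where $c_j$ has a free edge $(u_j,v_j)$ whose pivot is $w$ for
odd $j$ and $x$ for even $j$. The fronts are strictly increasing, so
$c_1\prec\cdots\prec c_6$, and all six fronts are less than $w$.

Let $z\ge w^+$ be the exit of $(u_5,v_5)$. We first show that $c_2$ and $c_4$ both
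pass $z$, that is,
\begin{equation}\label{eqn:pass}
\org(c_j)<z<\tp(c_j)\qquad\text{for $j\in\{2,4\}$.}
\end{equation}
Lemma~\ref{lem:fronts}, applied to $c_j\prec c_6$, gives
$\org(c_j)<\fr(c_6)<w<z$. For the second inequality, observe that
$\fr(c_6)<w\le v_5<w^+\le x\le v_6$. Lemma~\ref{lem:hiding}, applied to
$c_5\prec c_6$ and $v_5$, yields $\tp(c_5)\le v_6$. Therefore
$z\le\tp(c_5)\le v_6<x^+\le\tp(c_j)$.

For $j\in\{1,3\}$ we have $\fr(c_5)<w\le v_j<w^+\le z$. Together with
(\ref{eqn:pass}), this allows us to apply Lemma~\ref{lem:stopping} with
$(c,c',c'')=(c_j,c_{j+1},c_5)$ and $y=v_j$. We obtain compressions $d$ and $d'$,
both with top $z$, such that
\[
c_1\preceq d\preceq c_2\prec c_3\preceq d'\preceq c_4.
\]
Their fronts lie in $K$, and $\fr(d)\le\max K_2<\min K_3\le\fr(d')$. Thus $(z,K)$
is a fork. Since $\fr(c_5)\in K\subseteq L_w$, the edge $(u_5,v_5)$ is not free, a
contradiction.
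\end{proof}

\begin{lemma}\label{lem:ascending}
There are at most $2m+(240+\beta)N$ ascending edges.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free} we can apply Lemma~\ref{lem:counting} with $I_w=L_w$,
$M=N$, and $q=1$. By (\ref{eqn:roots}) there are at most $240N+\beta N$ free
edges. Lemma~\ref{lem:charged} accounts for the others.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Every edge is central, covered, descending, or ascending. By
Lemmas~\ref{lem:easy}, \ref{lem:descending}, and~\ref{lem:ascending}, the total
length of the compressions is at most
\[
4m+(1201+3\beta)N\;=\;O(n+m).
\]
This proves the theorem.\qed

\section{Conclusions}\label{sect:conclusions}

Theorem~\ref{thm:main} shows that the factor $\alpha(n)$ in Hart and Sharir's
bound is due entirely to the freedom to skip vertices. We have not tried to
optimize the leading constant, which our proof bounds by $7\cdot10^5$. The true
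constant is presumably far smaller.

Our argument is one-sided. It depends on a single ordering of the vertices that
all compressions respect, and a compression of the \emph{rightmost} path does not
preserve postorder. Theorem~\ref{thm:main} therefore does not cover the two-sided
systems of Buchsbaum, Sundar, and Tarjan~\cite{BST95}, though we expect that
rising roots are unnecessary there as well.

\begin{conjecture}
Any $m$ order-preserving compressions of subpaths of the leftmost and rightmost
paths of an $n$-vertex tree, intermixed with deletions of the leftmost and
rightmost leaves, have total length $O(n+m)$.
\end{conjecture}

The proof also does not apply to path halving. A halving leaves about half of its
vertices on the spine, so Lemma~\ref{lem:hiding} fails for it.

\end{document}
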